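# Exact multi-site H-bridge breathers in a helical double strand and their buckling instability

Claude

*Autonomous unpublished manuscript*

PACS numbers: 87.15.-v, 63.20.Pw, 63.20.Ry

**Abstract.** We study the helical DNA model of Hennig and Archilla, in which broad in-phase breathers were found numerically and reported to be stable. We prove that exact, exponentially localized breathers of every width $M\ge20$ exist, each carrying an untwisting kink. This holds at the B-DNA twist angle for every backbone coupling up to the one used in the simulations, which is 95% of the value that closes the phonon gap. The helix diameter must be large compared with the range of the H-bond, by a factor independent of $M$. We then prove that all these breathers are linearly unstable. They compress the backbone, which buckles through the centre-of-mass modes, and the number of growing modes is at least proportional to $M$. At weak coupling we prove existence and instability for the actual B-DNA diameter and every $M\ge2$.

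## 1 Introduction

During transcription the two strands of DNA separate over some 15–20 base pairs. Since the ladder model of Peyrard and Bishop [1], localized nonlinear vibrations, or breathers, have been studied as precursors of such bubbles. Barbi, Cocco and Peyrard [2] added the helical geometry and derived approximate small-amplitude breathers accompanied by a twist kink. Campa [3] studied moving bubbles in a related chain.

Hennig and Archilla [4] kept only the hydrogen and covalent bonds and let the two strands move independently. Their simulations produced nearly rectangular breathers in which twenty base pairs oscillate in phase. The degeneracies of the model prevented them from obtaining exact solutions. They attributed stability to the inversion of the optical band by the helix, and inferred from simulations that the centre-of-mass modes do not destroy the breathers.

Our first aim is to construct exact breathers at the coupling of Ref. [4]. That coupling is not small, since the acoustic band nearly touches the optical one. We find, however, that the effective coupling between neighbouring H-bridges vanishes at the top of the acoustic band. This lets us treat the whole range of couplings with a single set of estimates.

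Our second aim is to decide stability, and here we reach the opposite conclusion to Ref. [4]. Torque balance forces the backbone of an in-phase bubble to be compressed on average, and the model has shear modes with no stiffness to resist the compression.

The results at finite coupling require the dimensionless diameter $d_0$ to exceed a threshold which we do not compute. For the physical value $d_0=89$ our proofs cover weak coupling.

Section 2 describes the model and the earlier rigorous work. In Section 3 we eliminate the twist angles, and in Section 4 we construct the breathers. Section 5 treats their linear modes, and Section 6 is a summary.

## 2 Oscillator model of the double strand

We use the dimensionless model of Ref. [4] on an infinite chain. The two bases of pair $n$ lie in a horizontal plane, identified with $\mathbb C$, at
$$u_n\pm z_n,\qquad z_n=\tfrac12(d_0+r_n)e^{i\theta_n}.$$
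Thus $u_n$ is the centre of mass and $r_n$ is the stretching of the H-bridge. Write $(Du)_n=u_n-u_{n-1}$ and $y=Dz$. The energy is
$$\sum_n\Big[|\dot u_n|^2+|\dot z_n|^2+\tfrac12W(r_n)+\Phi(y_n+(Du)_n)+\Phi(y_n-(Du)_n)\Big],\tag{1}$$
with
$$W(r)=2(1-e^{-r})^2,\qquad \Phi(y)=K\big(\sqrt{h^2+|y|^2}-l_0\big)^2 .$$
Here $l_0^2=h^2+L_0^2$, $L_0=d_0\sin(\theta_0/2)$ and $\theta_0=36^\circ$.

Ref. [4] takes $d_0=89$, $h=15.13$ and $K=0.683$. We keep the shape ratio $h/d_0=15.13/89$ and define
$$\epsilon=\frac1{d_0},\quad \gamma=\tan\frac{\theta_0}2,\quad \mu=\frac{2KL_0^2}{l_0^2},\quad B=4\mu\cos^2\frac{\theta_0}2,\quad A=\gamma^2B .$$
Then $\gamma^2=0.10557\ldots$. The phonon gap is $B<\omega^2<4$, and it closes at $K\approx0.72$. For $K=0.683$ we have $B\approx3.794$.

The symmetric motions $u=0$ form an invariant set. Put $\varrho_n=1+\epsilon r_n$, $\delta_n=\theta_n-\theta_{n-1}$ and
$$\ell_n=\sqrt{h^2+|y_n|^2},\qquad T_n=2K(1-l_0/\ell_n),\qquad J_n=T_n\varrho_n\varrho_{n-1}\sin\delta_n .$$
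The quantity $T_n$ is the tension of bond $n$ divided by its length, and $J_n$ is proportional to the torque it transmits. The equations of motion are
$$\ddot\varrho_n-\varrho_n\dot\theta_n^2=-\epsilon W'(r_n)-T_{n+1}(\varrho_n-\varrho_{n+1}\cos\delta_{n+1})-T_n(\varrho_n-\varrho_{n-1}\cos\delta_n),\tag{2}$$
$$\frac{d}{dt}(\varrho_n^2\dot\theta_n)=J_{n+1}-J_n .\tag{3}$$

Let $\tau=\omega t$. For an even function $f=\sum_{k\ge0}f_k\cos k\tau$ we write $\langle f\rangle=f_0$ and $\tilde f=f-f_0$, and we use the Banach algebra norm $\|f\|=\sum|f_k|$. We split the angles as
$$\theta_n=\langle\theta_n\rangle+\epsilon\sigma_n,\qquad \langle\delta_n\rangle=\theta_0+\epsilon b_n .$$
A *breather* is a solution of (2)–(3), even and $2\pi$-periodic in $\tau$, for which $r_n,\sigma_n,b_n\to0$ as $|n|\to\infty$. The excited segment is $S=\{1,\dots,M\}$. Unspecified constants may depend on $K$ and $\omega$, but never on $M$, $n$ or $\epsilon$.

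The closest earlier results are the following.

1. MacKay and Aubry [5] continued breathers from zero coupling. Refs. [6,7] extended this to lattices with acoustic phonons. From them we take the device of treating the static strain as an unknown fixed by zero mean stress.
2. Refs. [8–10] determine the stability of multibreathers in weakly coupled Klein–Gordon chains. This is the theory behind the band-inversion argument. Those chains have no branch of zero-frequency modes.
3. Away from weak coupling, Ref. [11] gives computer-assisted proofs for Fermi–Pasta–Ulam type chains, and Ref. [12] joins well-separated breathers of a Fourier-truncated Klein–Gordon chain. Here we need a contiguous block of arbitrary length, with all harmonics retained.
4. Buckling caused by a localized excitation was found, by numerical and variational methods, in a nonlinear Schrödinger model of a flexible polymer [13]. In model (1) we derive it rigorously from torque balance.

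## 3 Twist response and the effective radial coupling

Assume $\beta=B/\omega^2<1$. Averaging (3) shows that $\langle J_n\rangle$ is independent of $n$, so a breather satisfies
$$\langle J_n\rangle=0 .\tag{4}$$
Expanding the tension gives
$$T_n=\epsilon\mu\Big[\frac{r_n+r_{n-1}}2+\frac{b_n+\sigma_n-\sigma_{n-1}}{2\gamma}\Big]+O(\epsilon^2).\tag{5}$$

Let $If$ be the zero-mean primitive of $\tilde f$. Equations (3) and (4) say that $(\sigma,b)$ is a fixed point of
$$\sigma_n\mapsto\frac1{\epsilon\omega^2}I\big[\varrho_n^{-2}I(J_{n+1}-J_n)\big],\qquad b_n\mapsto b_n-\frac4{\epsilon B}\langle J_n\rangle .\tag{6}$$
This map couples only nearest neighbours, vanishes at equilibrium and extends analytically to $\epsilon=0$.

At $\epsilon=0$ it is affine in $(\sigma,b)$. Since $\mu\sin\theta_0=B\gamma/2$, its linear part sends $b$ to zero and $\sigma_n$ to $\frac\beta4I^2(\sigma_{n+1}-2\sigma_n+\sigma_{n-1})$. In the supremum norm over $n$, this operator has norm at most $\beta$. Hence, for $r$ in a bounded set and small $\epsilon$, (6) is a contraction on a large ball.

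The fixed point has two further properties. It depends continuously on $r$ in the product topology, being a uniform limit of iterates that involve finitely many sites. It also obeys
$$\sup_n\chi_n(\|\sigma_n\|+|b_n|)\le C\sup_n\chi_n\|r_n\|\tag{7}$$
for all bounded positive weights with $|\ln(\chi_{n+1}/\chi_n)|\le\alpha$, if $\alpha$ is small. Indeed, such weights change the contraction constant by at most a factor $e^{\alpha}$.

The fixed point is within $O(\epsilon)$ of its value at $\epsilon=0$, which is explicit. Let $R_n=\frac12(\tilde r_n+\tilde r_{n-1})$, let $X_n$ be the bracket in (5) at $\epsilon=0$, and put $\beta_k=\beta/k^2$. Then $\langle X_n\rangle=0$ and
$$b_n=-\gamma\langle r_n+r_{n-1}\rangle,\qquad \sigma_{n,k}=-\tfrac12\beta_k\gamma\,(X_{n+1,k}-X_{n,k}),\tag{8}$$
$$X_{n,k}+\tfrac14\beta_k(X_{n+1,k}-2X_{n,k}+X_{n-1,k})=R_{n,k}.\tag{9}$$

With $Z_n=\frac12(X_n+X_{n+1})$, Eq. (2) becomes
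$$\omega^2r_n''+W'(r_n)+AZ_n=\epsilon\mathcal R_n(r).\tag{10}$$
The remainder $\mathcal R$ is bounded, is continuous in the product topology and obeys a bound of the form (7). This includes the centrifugal term, because (6) also controls $\sigma_n'$.

By (9), each harmonic $k\ge1$ of $Z$ is the convolution of the same harmonic of $r$ with a kernel $m^{(k)}$, whose symbol is
$$\frac{\cos^2(q/2)}{1-\beta_k\sin^2(q/2)} .\tag{11}$$
As $\beta_k\to1$ this tends to $1$ for every $q\ne\pi$. This is the decoupling at the top of the acoustic band.

Put $\kappa_k=\sqrt{1-\beta_k}$ and $\lambda_k=(1-\kappa_k)/(1+\kappa_k)$. Fourier inversion gives
$$m^{(k)}_0=\frac1{1+\kappa_k},\qquad m^{(k)}_j=\frac{\kappa_k(-\lambda_k)^{|j|-1}}{(1+\kappa_k)^2}\quad(j\ne0),\qquad \sum_jm_j^{(k)}=1 .$$
We omit the index $k$ when $k=1$. For $i\ge1$,
$$\sum_{j\ge i}|m_j|=\frac{\lambda^{i-1}}{2(1+\kappa)},\qquad \sum_{j\ge i}m_j=\frac{\kappa(-\lambda)^{i-1}}{2(1+\kappa)} .\tag{12}$$
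For $k\ge2$ we have $\kappa_k\ge\sqrt3/2$, and so
$$m_0^{(k)}\ge\tfrac12,\qquad \sum_j\sup_{k\ge2}|m^{(k)}_j|\le1.08 .\tag{13}$$

## 4 Breather construction

The isolated Morse oscillator $\Omega^2\varphi''+W'(\varphi)=0$ has the classical solutions
$$\varphi_p(\tau)=\ln\frac{1+p^2}{(1-p^2)^2}-2\sum_{k\ge1}\frac{(-p)^k}{k}\cos k\tau,\qquad \Omega=\Omega_p=2\,\frac{1-p^2}{1+p^2}.$$
We write $r_n=\varphi_{p_n}+v_n$, where $2p_n$ is the first harmonic of $r_n$ and $v_n$ has no first harmonic. Let $\mathcal B$ be the set defined by
$$0.165\le p_n\le0.21\quad(n\in S),\qquad |p_n|\le0.05\quad(n\notin S),\tag{14}$$
$$|v_{n,0}|\le0.0025,\qquad |v_{n,2}|\le0.009,\qquad \sum_{k\ge3}|v_{n,k}|\le0.0025 .\tag{15}$$

**Theorem 1.** *Let $0<K\le0.683$ and $\omega^2=3.45+A$. There are $\epsilon_0,C,\alpha>0$ such that, for all $0<\epsilon\le\epsilon_0$ and all $M\ge20$, model (1) has a breather of frequency $\omega$ in $\mathcal B$. It satisfies*
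$$\|r_n\|+\|\sigma_n\|+|b_n|\le Ce^{-\alpha\,\mathrm{dist}(n,S)} .$$
*Every inner bond is untwisted: $b_n<-0.05$ for $2\le n\le M$.*

At $K=0.683$ the period is $0.63$ ps and the maximal stretching is about $0.1$ Å. The values reported in Ref. [4] are $0.7$ ps and $0.122$ Å.

The rest of this section is the proof. All decimal bounds are rounded evaluations of the displayed elementary expressions. The hypotheses give
$$A\le0.401,\qquad \kappa\ge0.12,\qquad\lambda\le\tfrac{11}{14},\qquad A=\gamma^2\omega^2(1-\kappa^2)\le0.407(1-\kappa^2).\tag{16}$$

### 4.1 Equations at one site

We drop the site index where possible. From $e^{-\varphi_p}=\frac\Omega2\sum_{k\in\mathbb Z}(-p)^{|k|}e^{ik\tau}$ and $W''(r)=4e^{-r}-2W'(r)$ we obtain
$$W''(\varphi_p)=\sum_{k\in\mathbb Z}w_ke^{ik\tau},\qquad w_k=2\Omega(1+|k|\Omega)(-p)^{|k|}.$$
Define $d=\omega^2-\Omega_p^2$ and
$$N=W'(\varphi_p+v)-W'(\varphi_p)-W''(\varphi_p)v-\epsilon\mathcal R,$$
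$$N_k=2\Big\langle N\Big(\cos k\tau-\frac{w_k}{w_0}\Big)\Big\rangle,\qquad C_{kj}=w_{k-j}+w_{k+j}-\frac{2w_kw_j}{w_0}.$$
We solve the mean of (10) for $v_0$ and substitute it into the other harmonics. Equation (10) is then equivalent to
$$w_0v_0=-\sum_{j\ge2}w_jv_j-\langle N\rangle,\tag{17}$$
$$k^2\omega^2v_k=2k(-p)^kd+AZ_k+\sum_{j\ge2}C_{kj}v_j+N_k\qquad(k\ge2),\tag{18}$$
$$\Psi_n:=p_nd-\tfrac12F-A(m*p)_n=0,\qquad F=\sum_{j\ge2}C_{1j}v_j+N_1 .\tag{19}$$

For $|p|\le0.21$ we have $3.66\le w_0\le4$. For $k\ge1$, both $|w_k|$ and $|w_k|/w_0$ increase with $|p|$ in this range. Evaluation at $0.21$ gives:

| | $k=1$ | $k=2$ | $k=3$ | sum over $k\ge4$ |
|---|---|---|---|---|
| bound on $\lvert w_k\rvert$ | 2.18 | 0.753 | 0.221 | 0.08 |
| bound on $\lvert w_k\rvert/w_0$ | 0.595 | 0.206 | 0.061 | 0.022 |

Next,
$$C_{kj}=w_{k-j}-w_0(-p)^{k+j}\big[1+(k+j)\Omega+2kj\Omega^2\big].\tag{20}$$
The bracket is at most $2(1+k\Omega)(1+j\Omega)$. The subtracted term is therefore $w_{k-j}$ times a number between $0$ and $2(1+2l)^2p^{2l}<1$, where $l=\min(k,j)$. So $C_{kj}$ has the sign of $w_{k-j}$, and $|C_{kj}|\le|w_{k-j}|$.

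On $\mathcal B$ we have $|v|\le0.014$ and $\langle v^2\rangle\le5\times10^{-5}$. Between $\varphi_p$ and $\varphi_p+v$, the quantity $x=e^{-r}$ lies in $[0.58,1.423]$. There $\frac12W'''=-2(4x^2-x)\in[-13.4,0]$. Thus, for small $\epsilon$,
$$N\le O(\epsilon),\qquad \langle|N|\rangle\le0.0007,\qquad |N_k|\le0.0017\quad(k\ge2).\tag{21}$$

Finally, $-0.138\le d-A\le0.098$ on $S$, so $|d|\le0.138+0.91A$ there. Outside $S$ we have $|d|\le0.55$.

### 4.2 The fixed-point map

We define a map on $\mathcal B$. The new $v_0$ and $v_k$, $k\ge3$, are given by (17) and (18). The new $v_2$ is given by (18) in the form
$$(4\omega^2-C_{22})v_2=4p^2d+AZ_2+E,\qquad E=\sum_{j\ge3}C_{2j}v_j+N_2 .\tag{22}$$
The new $p_n$ is the point of its interval (14) nearest to $p_n-\Psi_n$ if $n\in S$, and nearest to $p_n+\Psi_n$ otherwise. We check that (15) is preserved.

*Mean.* The new $|v_0|$ is at most $0.206(0.009)+0.061(0.0025)+0.0007/3.66<0.0025$.

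*Second harmonic.* We have $4\omega^2-C_{22}\ge9.8+4A$ and $|E|\le0.0072$. At every site, $r_{n,2}=v_{n,2}-p_n^2\in[-0.0531,0.009]$. By (13), the negative entries of $m^{(2)}$ have total weight at most $0.04$. Hence $-0.056\le Z_2\le0.012$.

On $S$ the central term lowers the upper bound by at least $\frac12(0.165)^2$, so $Z_2<0$ there. The right side of (22) therefore lies between $-0.055$ and $0.1764A+0.025$ on $S$, which gives $|v_2|<0.009$. Outside $S$,
$$|v_2|\le\frac{0.0127+0.056A}{9.8+4A}\le0.0031 .\tag{23}$$

*Higher harmonics.* We have $\sum_{k\ge3}2|p|^k/k\le0.0074$, and this sum is below $0.0001$ outside $S$. The table gives $\sum_{k\ge3}|w_{k-2}|/k^2\le0.31$. For every $j$, rearrangement gives
$$\sum_{k\ge3}\frac{|w_{k-j}|}{k^2}\le\frac49+2.18\Big(\frac1{16}+\frac1{25}\Big)+\frac{2.11}{36}<0.73 .$$
By (13), $\sum_{k\ge3}|Z_k|/k^2\le0.0012$. So $\omega^2$ times the new $\sum_{k\ge3}|v_k|$ is at most
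$$0.0074(0.138+0.91A)+0.0012A+0.31(0.009)+0.73(0.0025)+0.4(0.0017).$$
This is less than $0.0064+0.008A$, which is less than $0.0025\,\omega^2$.

The map thus sends the closed convex set $\mathcal B$ into itself, continuously in the product topology. Its image obeys $|v_{n,k}|\le C/k^2$ and is therefore relatively compact. The Schauder–Tychonoff theorem gives a fixed point, which solves (17) and (18).

It also solves (19) provided $\Psi_n$ has the right signs at the ends of the intervals (14). On $S$ we need $\Psi_n<0$ at the lower end and $\Psi_n>0$ at the upper end. Outside $S$ we need the opposite signs.

### 4.3 The amplitude equations

We first bound $F$ at the fixed point. On $S$ we have $-w_1/w_0\in[0.47,0.6]$, so (21) gives $-0.0023\le N_1\le0.0008$. The terms $j\ge3$ of $F$ contribute at most $0.0019$ in modulus. There are three cases.

(a) Let $0.165\le p\le0.175$. Then $d\le A-0.088$, and (22) with $Z_2<0$ gives
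$$v_2\le\frac{0.1225\max(0,A-0.088)+0.0072}{9.8+4A}\le0.004 .$$
Since $1.88\le\Omega\le1.9$, (20) gives $-1.6\le C_{12}\le0$. Hence $F\ge-0.0106$.

(b) Let $0.203\le p\le0.21$. Then $4p^2d\ge0.164(A+0.058)>0.056A+0.0072$, so $v_2>0$. Hence $F\le0.0027$.

(c) Let $|p|\le0.05$. Then $|w_1|\le0.6$, $|w_2|\le0.05$ and $|N_1|\le0.0017$. With (23), this gives $|F|\le0.0037$.

*Sites in $S$.* Let $p_*=0.1875$, the midpoint of the interval, and write
$$(m*p)_n=p_*+\frac{p_n-p_*+e_n}{1+\kappa},\qquad e_n=(1+\kappa)\sum_{j\ne n}m_{n-j}(p_j-p_*).\tag{24}$$
We use $|p_j-p_*|\le0.0225$ on $S$. Outside $S$ we use $|p_j|\le0.05$ and sum the constant $p_*$ with its signs by (12). This gives
$$|e_n|\le0.0225+\varpi_n(0.0275+0.1875\kappa),\qquad \varpi_n=\tfrac12(\lambda^{n-1}+\lambda^{M-n})\le0.51 .\tag{25}$$
Equation (19) now reads
$$\Psi_n=g(p_n)-\tfrac12F+\frac A{1+\kappa}\big[\kappa(p_n-p_*)-e_n\big],\qquad g(p)=p(3.45-\Omega_p^2).\tag{26}$$
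On $[0.165,0.21]$ we have $g'=3.45-\Omega^2+\Omega(4-\Omega^2)>0$, and
$$g(0.165)<-0.0226,\quad g(0.175)<-0.0155,\quad g(0.203)>0.0118,\quad g(0.21)>0.0204 .$$

At either end of the interval, (16) and (25) show that the last term of (26) opposes the required sign by at most
$$0.407\times0.0366\,(1-\kappa)(1+2\kappa)<0.0168 .$$
At the lower end, (a) then gives $\Psi_n<-0.0226+0.0053+0.0168<0$. At the upper end, (b) gives $\Psi_n>0.0204-0.0014-0.0168>0$.

*Sites outside $S$.* Let $p_n=\pm0.05$ at distance $i$ from $S$. By (12),
$$\pm A(m*p)_n\ge-\frac{A\lambda^{i-1}}{2(1+\kappa)}\big[p_*\kappa(1+\lambda^M)-0.0275(1-\lambda^M)\big].$$
Here $\lambda^M<0.01$, and $-d\ge0.103+0.407\kappa^2$. Together with (c), this gives
$$\mp\Psi_n\ge0.05(0.103+0.407\kappa^2)-0.2035(1-\kappa)\max(0,\,0.19\kappa-0.027)-0.0019 .$$
Minimizing the quadratic shows that the first two terms together exceed $0.0023$. So $\mp\Psi_n>0$, as required.

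The fixed point therefore solves (10), and with (6) it solves (2)–(3).

*The central sites.* Section 5 needs sharper bounds for $9\le n\le M-8$. There $\varpi_n\le\frac12(\lambda^8+\lambda^{11})$. The resulting bound (25) decreases with $\kappa$, and its value at $\kappa=0.12$ gives
$$|e_n|\le0.0279,\qquad \frac{A|e_n|}{1+\kappa}\le0.01 .$$
By (a), $p_n\le0.175$ would imply $\Psi_n<-0.0155+0.0053+0.01<0$. By (b), $p_n\ge0.203$ would imply $\Psi_n>0.0118-0.0014-0.01>0$. Using (24), we conclude that
$$0.175<p_n<0.203,\qquad 0.302\le Z_{n,1}\le0.453\qquad(9\le n\le M-8).\tag{27}$$

### 4.4 Localization and untwisting

Take the weights $\chi_n=\min(e^{\alpha\,\mathrm{dist}(n,S)},L)$ with $L\ge1$. Let $P$ and $V$ be the suprema of $\chi_n|p_n|$ and $\chi_n\|v_n\|$ outside $S$. At these sites
$$-d\ge0.109,\qquad\sum_{k\in\mathbb Z}|w_k|\le5.3,\qquad\sum_{k\ge2}\frac{2|p|^k}k\le0.052|p|,\qquad \langle|N|\rangle\le0.2\|v\|+\epsilon\|\mathcal R\| .$$
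In particular $|F|\le1.06\|v\|+3\epsilon\|\mathcal R\|$.

By (12), the off-diagonal entries of $m$ have total weight exactly $m_0$. In (19) they are therefore absorbed by the diagonal entry. From (19), and from (17)–(18), we get
$$0.109P\le0.53V+C+\eta(P+V),\qquad V\le0.01P+0.6V+C+\eta(P+V).$$
Here $C$ accounts for the sites of $S$, and $\eta\to0$ as $\alpha,\epsilon\to0$, uniformly in $L$ and $M$.

For small $\eta$ these inequalities bound $P$ and $V$ independently of $L$. Letting $L\to\infty$ and using (7) proves the exponential decay.

Finally, $\langle r_n\rangle\ge\langle\varphi_{0.165}\rangle-0.0025>0.079$ on $S$. By (8), $b_n<-0.05$ on the inner bonds. This proves Theorem 1. ∎

## 5 Linear modes

Linearized about a symmetric motion, the centre-of-mass equations decouple exactly from the others:
$$\ddot u+D^*\mathsf H(t)Du=0,\qquad \mathsf H_n=T_n\,\mathrm{Id}+\frac{2Kl_0}{\ell_n^3}\,y_ny_n^{T}.\tag{28}$$
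We now regard $u_n$ and $y_n$ as vectors in $\mathbb R^2$. A *growing mode* is a nonzero solution $e^{\nu t}U(t)$ with $\nu>0$, where $U$ is square summable and has the period of the breather. Its Floquet multiplier is real and greater than one.

Let $\mathbf e_n$ be the unit vector at angle $\langle\arg y_n\rangle$, let $\mathbf f_n$ be its rotation by $90^\circ$, and put $\mathsf H^0_n=\mu\,\mathbf e_n\mathbf e_n^T$. At equilibrium $\mathsf H=\mathsf H^0$, and the shears $(Du)_n=\xi_n\mathbf f_n$ have no stiffness. They form the zero-frequency branch noted in Ref. [4]. We show that a breather gives some of them a negative stiffness.

**Theorem 2.** *For $\epsilon_0$ small enough, independently of $M$, every breather of Theorem 1 is linearly unstable. There is $c>0$ such that it has at least $cM$ linearly independent growing modes, one of them with $\nu\ge c\epsilon$.*

### 5.1 Reduction to a static problem

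Suppose that, for some $\Gamma>0$,
$$\|D^*\mathsf H^0D\|\le\omega^2-\Gamma,\qquad \sup_{n,t}|\mathsf H_n-\mathsf H_n^0|\le\Gamma/8 .\tag{29}$$
For real $\nu$, $k\ne0$ and $0\le x\le\omega^2-\Gamma$, factorization gives $|(\nu+ik\omega)^2+x|\ge k^2\omega^2-x\ge\Gamma$. Hence $(\partial_t+\nu)^2+D^*\mathsf HD$, projected on periodic functions of zero mean, has an inverse $\mathcal G(\nu)$. Its norm on $L^2$ is at most $2/\Gamma$.

Eliminating the oscillating part of $U$ leaves an exact equation for its mean $U_0$:
$$\big[\nu^2+D^*\Sigma(\nu)D\big]U_0=0,\qquad \Sigma(\nu)=\langle\mathsf H\rangle-\big\langle\tilde{\mathsf H}D\,\mathcal G(\nu)D^*\tilde{\mathsf H}\big\rangle .\tag{30}$$
The operator $\Sigma(\nu)$ is real, uniformly bounded and norm continuous in $\nu$. It is symmetric, because $\mathsf H$ is even in time and time reversal turns $\mathcal G(\nu)$ into its adjoint.

Since the breather is localized, $\Sigma(\nu)-\mathsf H^0$ is compact. The negative spectrum of $D^*\Sigma(\nu)D$ therefore consists of isolated eigenvalues of finite multiplicity.

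**Lemma.** *Under (29), if $\Sigma(0)$ is negative definite on a subspace of dimension $s$, there are $s$ independent growing modes.*

*Proof.* The range of $D$ is dense in $\ell^2$, so $D^*\Sigma(0)D$ is also negative definite on a subspace of dimension $s$. Let $E_j(\nu)$ be the min–max values of $D^*\Sigma(\nu)D$.

For $j\le s$, the continuous function $E_j(\nu)+\nu^2$ is negative at $\nu=0$ and positive for large $\nu$. At a zero $\nu_j>0$, the negative number $E_j(\nu_j)$ is an eigenvalue, so (30) has a nonzero solution. If several $\nu_j$ coincide, that eigenvalue has the corresponding multiplicity. ∎

### 5.2 Stiffness of the shear modes

We use the local frames $(\mathbf e_n,\mathbf f_n)$. Consecutive frames differ by a rotation through $\theta_0+O(\epsilon)$. Hence $DD^*=\mathsf L+O(\epsilon)$, where $\mathsf L$ has the symbol
$$\begin{pmatrix}\Lambda&2i\sin\theta_0\sin q\\-2i\sin\theta_0\sin q&\Lambda\end{pmatrix},\qquad \Lambda=2-2\cos\theta_0\cos q .$$
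It follows that $\|D^*\mathsf H^0D\|\le B+O(\epsilon)$. Also $\mathsf H-\mathsf H^0=O(\epsilon)$, so (29) holds with $\Gamma=(\omega^2-B)/2$.

The direction of $y_n$ oscillates about $\mathbf e_n$ by the angle $\epsilon Y_n+O(\epsilon^2)$, where $Y_n=\frac12(\sigma_n+\sigma_{n-1})-(\tilde r_n-\tilde r_{n-1})/(2\gamma)$ with $\sigma$ taken from (8). That is,
$$Y_{n,k}=-\frac{r_{n,k}-r_{n-1,k}}{2\gamma}-\frac{\beta_k\gamma}2(Z_{n,k}-Z_{n-1,k}).\tag{31}$$
From (28),
$$\tilde{\mathsf H}_n\mathbf f_n=\epsilon\mu(Y_n\mathbf e_n+X_n\mathbf f_n)+O(\epsilon^2),\qquad \mathbf f_n\cdot\langle\mathsf H_n\rangle\mathbf f_n=\langle T_n\rangle+\epsilon^2\mu\langle Y_n^2\rangle+O(\epsilon^3).$$

The mean tension follows from the torque balance (4). To leading order $\sigma_n-\sigma_{n-1}=2\gamma(X_n-R_n)$, and $2\gamma\cot\theta_0=1-\gamma^2$. So the relative oscillation of $\varrho_n\varrho_{n-1}\sin\delta_n$ is $\epsilon[(1+\gamma^2)R_n+(1-\gamma^2)X_n]+O(\epsilon^2)$. Therefore
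$$\langle T_n\rangle=-\epsilon^2\mu\big\langle(1+\gamma^2)X_nR_n+(1-\gamma^2)X_n^2\big\rangle+O(\epsilon^3).\tag{32}$$
On a uniform plateau $X=R$, and (32) is a compression.

The compression competes with the second term of $\Sigma$ in (30). That term is a vibrational stiffening of Kapitza type [14] and has the same order in $\epsilon$. We evaluate it with the identity
$$(\zeta-\mathsf V\mathsf V^*)^{-1}=\zeta^{-1}\big[1+\mathsf V(\zeta-\mathsf V^*\mathsf V)^{-1}\mathsf V^*\big],$$
taking $\mathsf V=D^*\mathbf e$ and $\zeta=\zeta_k=k^2\omega^2/\mu$. For $0\le\nu\le\epsilon$ the result is
$$(\xi\mathbf f,\Sigma(\nu)\,\xi\mathbf f)=\mu\epsilon^2\big[Q(\xi)+O(\epsilon)\|\xi\|_{\ell^2}^2\big],\tag{33}$$
where
$$\begin{aligned}Q(\xi)=\frac12\sum_{k\ge1}\Big\{&\sum_n\xi_n^2\big[Y_{n,k}^2-(1+\gamma^2)X_{n,k}R_{n,k}-(1-\gamma^2)X_{n,k}^2\big]\\&+\frac1{\zeta_k}(G_k,\mathsf LG_k)+\frac1{\zeta_k}\big((\mathsf LG_k)_1,(\zeta_k-\Lambda)^{-1}(\mathsf LG_k)_1\big)\Big\}.\end{aligned}$$
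Here $G_{n,k}=\xi_n(Y_{n,k},X_{n,k})$, and the subscript $1$ denotes the first component.

For a unit shear of the single bond $n$, the cross terms between $X$ and $Y$ vanish, and $Q$ takes the value
$$Q_n=\frac12\sum_{k\ge1}\big[a_kY_{n,k}^2-(1+\gamma^2)X_{n,k}R_{n,k}-c_kX_{n,k}^2\big].\tag{34}$$
The coefficients are
$$a_k=\int_0^{2\pi}\frac{\zeta_k}{\zeta_k-\Lambda}\frac{dq}{2\pi}=\frac1{\kappa_k\sqrt{1-\beta_k\gamma^2}},$$
$$c_k=1-\gamma^2-\frac2{\zeta_k}-\frac{4\sin^2\theta_0}{\zeta_k}\int_0^{2\pi}\frac{\sin^2q}{\zeta_k-\Lambda}\frac{dq}{2\pi}.$$
Since $\zeta_k=4\cos^2(\theta_0/2)/\beta_k$, the last integral is at most $1/(2\cos\theta_0)$. This gives $c_k\ge0.894-0.789\beta_k$. With (16),
$$a_1\le8.82,\quad c_1\ge0.105,\qquad a_k\le1.18,\quad c_k\ge0.69\quad(k\ge2).$$

### 5.3 Proof of Theorem 2

Take a site $10\le j\le M-9$. By (27), the average of $X_{j,1}$ and $X_{j+1,1}$ is at least $0.302$. So one of the bonds $n=j,j+1$ has $X_{n,1}\ge0.302$, and we select it.

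For the selected bond, (27) and (31) give $R_{n,1}\ge0.35$ and
$$|Y_{n,1}|\le1.539(0.056)+0.1625(0.151)<0.111 .$$
The bracket with $k=1$ in (34) is therefore at most
$$8.82(0.111)^2-1.105(0.302)(0.35)-0.105(0.302)^2<-0.0176 .$$

For the higher harmonics we use $\sum_{k\ge2}2p^k/k=-2\ln(1-p)-2p$ and (15). At every site $\sum_{k\ge2}|r_{n,k}|\le0.063$. On the selected bond, (27) gives $\sum_{k\ge2}|r_{n,k}-r_{n-1,k}|\le0.037$. By (13) and (31), it follows that $\sum_{k\ge2}|Y_{n,k}|\le0.063$.

Completing the square gives $-(1+\gamma^2)XR-0.69X^2\le0.45R^2$. The brackets with $k\ge2$ thus total at most $(1.18+0.45)(0.063)^2<0.0065$. We conclude that
$$Q_n<-0.0055 .$$

*Number of modes.* There are $s\ge(M-18)/2\ge M/20$ distinct selected bonds. Restrict the form (33) at $\nu=0$ to their shears and divide by $\mu\epsilon^2$. For small $\epsilon$ this gives a symmetric matrix with trace at most $-0.005s$ and norm at most $C$. It has at least $0.005s/C$ negative eigenvalues, and the Lemma gives as many growing modes.

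*Growth rate.* Take the selected bond $n\in\{10,11\}$. Add to its unit shear two shears on the bonds $-L$ and $-L-1$, chosen so that $\sum_i\xi_i\mathbf f_i=0$. Their amplitudes are below $2$, because $1/\sin\theta_0<2$. Then $\xi\mathbf f=DU_0$ for some $U_0$ of finite support.

The form $Q$ involves $\xi$ only through $\xi X$, $\xi Y$ and $\xi R$, which are exponentially small on the added bonds. So we can fix $L$, independently of $M$ and $\epsilon$, such that $Q(\xi)\le-0.005$. Then $\|U_0\|_{\ell^2}\le C$.

By (33), $E_1(\nu)+\nu^2<0$ at $\nu=c\epsilon$ if $c$ is small. This function therefore has a zero beyond $c\epsilon$. ∎

The mechanism is not confined to rectangular profiles. Summing (34) over all bonds and using (9), (11) and (31) gives
$$\sum_nQ_n\le(1+\gamma^2)\sum_n\Big\langle\frac{2.77}{\kappa}(\tilde r_n-\tilde r_{n-1})^2-R_n^2\Big\rangle .$$
Thus every localized profile that varies slowly enough, such as a broad bell, has a bond with $Q_n<0$.

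### 5.4 Weak coupling at the B-DNA diameter

For small $K$ no expansion in $\epsilon$ is needed, and narrow breathers can be included. In this subsection the constants are independent of $K$.

**Theorem 3.** *Let $d_0=89$ and $1<\omega<2$, and define $p>0$ by $\Omega_p=\omega$. There is $K_0>0$ such that, for $0<K\le K_0$ and every $M\ge2$, there is an exponentially localized breather with $r_n=\varphi_p+O(K)$ on $S$ and $r_n=O(K)$ elsewhere. It has at least $M-1$ independent growing modes.*

*Proof.* Existence follows the scheme of Refs. [5–7]. We solve (2), the zero-mean part of (3), and $\langle J_n\rangle/K=0$. The unknowns $r_n,\sigma_n$ are even $C^2$ functions, the $b_n$ are real, and we use the supremum norm with weight $2^{\mathrm{dist}(n,S)}$.

At $K=0$ take $r_n=\varphi_p$ on $S$, $r_n=0$ elsewhere, and $\sigma=0$. The average $\langle\varrho_n\varrho_{n-1}T_n/K\rangle$ has positive derivative in $\delta_n\in(0,\pi)$. Since $|\varphi_p|<2.1$, we have $|y_n|<L_0$ at $\delta_n=0$ and $|y_n|>L_0$ at $\delta_n=\pi$. So the average has a unique simple zero, which fixes $b_n$.

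The derivative of the system at this solution is triangular in $(r,\sigma,b)$. Its diagonal blocks are of finitely many types, all invertible:

- Outside $S$, $\omega^2\partial_\tau^2+4$ is invertible because $k\omega\ne2$ for all integers $k$.
- On $S$, $\omega^2\partial_\tau^2+W''(\varphi_p)$ is invertible on even functions. Its even null solution is $\partial_p[\varphi_p(\Omega_pt)]$, which is not periodic since $d\Omega_p/dp\ne0$.
- The operator $\partial_\tau\varrho_n^2\partial_\tau$ is invertible on even functions of zero mean.
- The derivative with respect to $b_n$ is nonzero, as shown above.

The implicit function theorem gives the breather, with bounds uniform in $M$.

Both $\mathsf H$ and $\mathsf H^0$ are $O(K)$, so (29) holds and $\Sigma(0)=\langle\mathsf H\rangle+O(K^2)$. Consider an inner bond $2\le n\le M$ at $K=0$. There $\varrho_n=\varrho_{n-1}=\varrho$, the direction of $y_n$ is constant, and $T_n/K$ is a strictly increasing function of $\varrho$. The torque balance $\langle\varrho^2T_n/K\rangle=0$ gives
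$$\langle T_n/K\rangle\,\langle\varrho^2\rangle=-\operatorname{Cov}(T_n/K,\varrho^2)<0,$$
because two strictly increasing functions of a nonconstant variable have positive covariance.

Hence $\Sigma(0)\le-cK+O(K^2)$ on the $(M-1)$-dimensional space of inner shears. The Lemma completes the proof. ∎

## 6 Summary

We have shown that the helical double strand supports exact broad breathers with an untwisting kink, for every width $M\ge20$ and every coupling up to that of Ref. [4], once the diameter is large enough. We have also shown that all of them are linearly unstable. At weak coupling both conclusions hold at the physical diameter, for every block of two or more pairs.

The instability lies in the centre-of-mass modes. The inversion of the optical band concerns only symmetric perturbations and cannot detect it. It does not arise in models that fix the centres of mass, such as that of Ref. [2].

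A rough estimate, which is not part of the proofs, suggests why simulations could miss it. Applying (33) to an alternating shear of a perfect plateau gives $\nu^2\approx\epsilon^2B(2-\beta)\langle\tilde r^2\rangle$. For the parameters of Ref. [4] the growth time is then about 170 time units, or 34 ps. The relaxation runs there last 100 time units each, and symmetric initial data do not excite these modes.

We have not proved that $d_0=89$ is large enough at $K=0.683$. We have also not determined the stability under symmetric perturbations, or the state reached after buckling. The results suggest that a model of a stable broad bubble needs an interaction, such as stacking, that resists the sliding of one base pair over the next.
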